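\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\Ric}{{\cal R}}
\newcommand{\D}{{\cal D}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Twisted spherical and planar anti-de Sitter black holes in three and four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zanchin and Miranda found five classes of black holes in a three-dimensional (3D) dilaton-Maxwell theory by taking a metric with one unknown function and separable matter fields. We remove both assumptions and classify the stationary non-extremal black holes with circularly symmetric metric and positive dilaton, imposing no symmetry on the matter. Planar horizons are classified for time-independent matter. Exactly one new family appears. In it the Maxwell field and the scalar field rotate into each other along the horizon. We prove that these twisted black holes exist, with anti-de Sitter (AdS) asymptotics, for every temperature, wavenumber and field amplitude. The same proof gives toroidal black holes of the four-dimensional (4D) Einstein-Maxwell-AdS equations, again for all values of these parameters, whose Maxwell field does not inherit a symmetry of the metric.
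\end{abstract}

\section{Introduction}

Three-dimensional gravity is a setting in which questions about black holes can often be answered completely. A useful model comes from reducing 4D Einstein-Maxwell theory with a negative cosmological constant along a spacelike Killing vector. In this way the toroidal black holes of \cite{lz} become circularly symmetric 3D black holes \cite{zkl}.

Zanchin and Miranda \cite{zm} studied the reduced theory without the Kaluza-Klein vector. They took the metric $-F(r)dt^2+dr^2/F(r)+r^2d\theta^2$, a purely electric potential, and fields that are products of a function of $r$ and a function of $\theta$. They obtained five classes of black holes, in four of which the dilaton is less symmetric than the metric. Their method leaves open what lies outside this ansatz.

Later work on 3D Einstein-Maxwell theory produced uniqueness results for wide families of stationary circularly symmetric solutions \cite{garcia}. Cvitan, Dominis Prester and Smoli\'c \cite{cps} proved that a 3D Maxwell field always inherits the symmetries of the metric when it is the only matter field, and left open the case of several coupled fields. In 4D, the Lie derivative of the Maxwell field along a Killing vector may be a multiple of its dual \cite{mw}. Tod \cite{tod} and Chru\'sciel, Nguyen, Tod and Vasy \cite{cntv} excluded this for the stationary Killing vector of asymptotically flat black holes. In AdS, Einstein-Maxwell black holes with a periodic potential at infinity have been constructed numerically, with inhomogeneous metrics \cite{dg2}. The existence theorem of Chru\'sciel, Delay and Klinger \cite{cdk} covers small boundary potentials.

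The present work has three results. The first is a classification for the theory of \cite{zm} with no ansatz beyond the symmetry of the metric, apart from time-independent matter when the horizon is planar. It reveals a new family, which we call twisted. The second is the existence of asymptotically AdS twisted black holes for all boundary data, with no smallness condition. The third is the same existence statement for a family of non-inheriting black holes in 4D Einstein-Maxwell-AdS theory. To our knowledge neither family has been reported before.

Compensating a translation by an internal rotation is a known device. It underlies the Q-lattices of Donos and Gauntlett \cite{dg1} and the 3D vortex hair of \cite{cadoni}, both of which use a complex scalar field. Here the rotation is electromagnetic duality, and no matter is added.

Section \ref{s:theory} gives the field equations and the regularity conditions. Section \ref{s:list} states the classification, which is derived in the Appendix. Global existence is proved in section \ref{s:exist}. The spherical, planar and rotating 3D solutions are described in sections \ref{s:sph}--\ref{s:rot}, and the 4D solutions in section \ref{s:4d}. Section \ref{s:concl} contains the conclusions.

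\section{The 3D dilaton-Maxwell theory}\label{s:theory}

\subsection{Action and field equations}

In units where $\Lambda=-3$, the action of \cite{zm} is
\begin{equation}
S=\frac{L_3}{16\pi}\int d^3x\sqrt{-g}\,\Phi\left[\Ric+6-{\bf F}^2-2\Phi^{-2}(\nabla\Psi)^2\right].
\end{equation}
Here $\Phi>0$ is the dilaton, ${\bf F}=d{\bf A}$ is the Maxwell field, $\Psi$ is a scalar and $L_3$ is a constant. We combine $\bf F$ and $\Psi$ in the complex one-form
\[
\E=\Phi^{-1}d\Psi+i*{\bf F},\qquad |\E|^2=g^{ij}\E_i\bar\E_j .
\]
The field equations then read
\begin{gather}
\Ric_{ij}=\Phi^{-1}\nabla_i\nabla_j\Phi-3g_{ij}+2\re(\E_i\bar\E_j)-|\E|^2g_{ij},\label{ein}\\
\nabla^2\Phi=(3-|\E|^2)\Phi,\label{dil}\\
d(\Phi\E)=0,\qquad \nabla^i\E_i=0.\label{max}
\end{gather}
The trace of (\ref{ein}) gives
\begin{equation}
\Ric=-6-2|\E|^2.\label{trace}
\end{equation}
There are two internal symmetries: constant rescalings of $\Phi$, and duality rotations, which multiply $\E$ by a constant phase.

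\subsection{Regular horizons}

Let $\rho$ be the proper distance from a non-degenerate horizon, and let $K=\partial_t$ be its generator, normalized to unit surface gravity. A stationary metric with circular or planar symmetry is
\begin{equation}
ds^2=d\rho^2+g_{tt}\,dt^2+2g_{t\theta}\,dt\,d\theta+g_{\theta\theta}\,d\theta^2,\qquad 0<\rho<\rho_*,\label{gen}
\end{equation}
with coefficients that depend only on $\rho$, and $g_{\theta\theta}>0$. The coordinate $\theta$ is arc length on the horizon. It either has a period $L$ (the spherical, or circular, case) or ranges over an open interval (the planar case).

We call a solution a {\it regular black hole} if two conditions hold.
\begin{description}
\item[(a)] The functions $-g_{tt}/\rho^2$, $g_{t\theta}/\rho^2$ and $g_{\theta\theta}$ are smooth in $\rho^2$ up to $\rho=0$, where the first and last equal $1$. The metric is then smooth in the Kruskal coordinates $x^\pm=\rho e^{\pm t}$.
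\item[(b)] The solution and the two Killing vectors extend smoothly to a neighbourhood of the whole bifurcate horizon $x^+x^-=0$, and $\Phi>0$ there and in the exterior.
\end{description}

\section{The complete list of black hole solutions}\label{s:list}

\subsection{The radial equations}

The new solutions have the form
\begin{gather}
ds^2=-N^2dt^2+d\rho^2+R^2d\theta^2,\label{static}\\
\Phi=\Phi_1e^{\ell_0\theta},\qquad \E=e^{ik_0\theta}\left(-iu\,d\rho+pR\,d\theta\right).\label{twist}
\end{gather}
Here $k_0$ and $\ell_0$ are real constants, $N,R,\Phi_1$ are positive functions of $\rho$, and $u,p$ are complex functions of $\rho$. With a prime for $d/d\rho$, put
\[
a=\frac{N'}{N},\quad b=\frac{R'}{R},\quad c=\frac{\Phi_1'}{\Phi_1},\quad k=\frac{k_0}{R},\quad \ell=\frac{\ell_0}{R},
\]
\[
V=NR\Phi_1,\qquad H=a+b+c=V'/V .
\]
To treat three and four dimensions together, we introduce a real function $h$ and a parameter $\epsilon\in\{0,1\}$, and consider the autonomous system
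\begin{align}
a'+Ha&=3+|u|^2+|p|^2-2h^2,\label{ea}\\
b'+Hb&=3+|u|^2-|p|^2-\ell^2,\label{eb}\\
c'+Hc&=3-|u|^2-|p|^2-\ell^2+2h^2,\label{ec}\\
u'+(a+b)u&=kp,\label{eu}\\
p'+(b+c)p&=(k-i\ell-2h)u,\label{ep}\\
h'+(2a+b)h&=2\epsilon\re(u\bar p),\label{eh}\\
k'=-bk,\qquad \ell'&=-b\ell.\label{ek}
\end{align}
At the horizon we require $N/\rho$, $R$, $\Phi_1$, $u/\rho$, $p$ and $h/\rho^2$ to be smooth in $\rho^2$. The first three equal $1$ at $\rho=0$, and $p(0)=p_0$ is real. We call $(k_0,\ell_0,p_0)$ the {\it horizon data}.

The 3D theory is the case $\epsilon=0$. There (\ref{eh}) says $(N^2Rh)'=0$, so $h\equiv0$. The case $\epsilon=1$ is used in section \ref{s:4d}, and it always has $\ell_0=0$.

\subsection{The classes of solutions}

\begin{theorem}\label{t1}
Consider a regular black hole. If it is planar, assume that $\Phi$ and $\E$ do not depend on $t$. Then a constant shift $t\mapsto t+\omega\theta$ brings the metric to the form (\ref{static}). Up to the internal symmetries, the solution belongs to one of two classes.
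\begin{description}
\item[(i) Untwisted.] For constants $\lambda,m,p_0$ and a function $f(\theta)$ with $d^2f/d\theta^2=\lambda f$, and after a rescaling of $t$,
\[
ds^2=-Fdt^2+\frac{dr^2}{F}+r^2d\theta^2,\qquad F=r^2-\lambda-\frac{2m}{r}+\frac{p_0^2}{r^2},
\]
with $\Phi=rf$ and $\E=p_0\,d\theta/r$. The class also contains the product of AdS$_2$ with a line or circle, where $\Phi=f$, $\E=p_0\,d\theta$ and $\lambda=3-p_0^2$.
\item[(ii) Twisted.] The fields are (\ref{twist}) with $k_0p_0\neq0$, and (\ref{ea})--(\ref{ek}) hold with $\epsilon=0$.
\end{description}
In the spherical case $f$ is constant, $\ell_0=0$ and $k_0L\in2\pi\mathbb Z$. Conversely, each triple of horizon data determines exactly one solution of the form (\ref{static}), (\ref{twist}) that is regular at the horizon.
\end{theorem}

All five classes of \cite{zm} lie in (i). Where their dilaton has zeros, the theorem applies on each interval between the zeros. The BTZ black hole does not appear because we impose the dilaton equation (\ref{dil}).

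The Appendix proves that the list is complete. We prove the converse here, for both values of $\epsilon$.

\subsection{Solutions near the horizon}\label{s:local}

Put $x=\rho^2$ and
\[
a=\rho^{-1}+\rho\tilde a,\quad b=\rho\tilde b,\quad c=\rho\tilde c,\quad u=\rho\tilde u,\quad h=\rho^2\tilde h .
\]
Let $y$ collect the real and imaginary parts of $(k,\ell,p,\tilde u,\tilde h,\tilde b,\tilde c,\tilde a)$. The system becomes $x\,dy/dx=Y(x,y)$ with $Y$ polynomial. The condition $Y(0,y(0))=0$ fixes $y(0)$ in terms of the horizon data. For instance, $\tilde u(0)=k_0p_0/2$. At this point the matrix $\partial Y/\partial y$ is triangular, with eigenvalues $0$, $-1$, $-3/2$ and $-2$.

The Briot-Bouquet theorem \cite{iksy} states that, when no eigenvalue is a positive integer, there is a unique formal power series solution and it converges. It depends analytically on the data. Any other smooth solution differs from it by a function $\delta$ that vanishes to all orders at $x=0$ and obeys $|x\,d\delta/dx|\le{\rm const}\,|\delta|$, so $\delta=0$. Uniqueness also shows that $u$ and $p$ are real when $\ell_0=0$, and that $u=p=h=0$ when $p_0=0$.

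The fields are analytic in Kruskal coordinates, because $\rho^2$, $\rho\,d\rho$ and $\rho^2dt$ are.

Besides (\ref{ea})--(\ref{ek}), the field equations contain two constraints (see the Appendix and section \ref{s:4d}):
\begin{gather}
\ell(b-c)=2\im(u\bar p),\label{mom}\\
C\equiv ab+bc+ca-3-|u|^2+|p|^2+\ell^2+h^2=0.\label{ham}
\end{gather}
For $\epsilon=1$ the first is trivial. For $\epsilon=0$ it follows by integrating, from the horizon, the identities
\begin{equation}
[V(b-c)]'=2V|u|^2,\qquad (VRu\bar p)'=V\left[k_0(|u|^2+|p|^2)+i\ell_0|u|^2\right].\label{id0}
\end{equation}
Differentiating $C$ gives
\[
C'=-2HC+\ell\,[2\im(u\bar p)-\ell(b-c)]=-2HC .
\]
So $V^2C$ is constant. It vanishes at the horizon, which proves (\ref{ham}) and the converse part of theorem \ref{t1}.

\section{Asymptotically AdS solutions for all boundary data}\label{s:exist}

A solution that starts at the horizon need not reach infinity. We call it {\it asymptotically AdS} if it exists for all $\rho>0$ and tends to the fixed point
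\begin{equation}
a=b=c=1,\qquad u=p=h=k=\ell=0.\label{sink}
\end{equation}
The linearization there has eigenvalues $-1$, $-2$, $-3$ and $-6$. Thus the fixed point attracts a neighbourhood of itself at an exponential rate. It follows that $N$, $R$ and $\Phi_1$ are asymptotic to multiples of $e^\rho$, and that the curvature tends to that of AdS.

Let $G$ be the set of horizon data of the asymptotically AdS solutions. It is a subset of $\mathbb R^d$, where $d=3$ for $\epsilon=0$ and $d=2$ for $\epsilon=1$. By continuous dependence, $G$ is open and the exponential convergence is locally uniform on $G$. Now $(N/R)'=(a-b)N/R$, and
\begin{align*}
(N^2u)'&=(a-b)N^2u+kN^2p,\\
(N^2p)'&=(2a-b-c)N^2p+(k-i\ell-2h)N^2u .
\end{align*}
These are linear equations with exponentially decaying coefficients. Hence $N/R$, $N^2u$ and $N^2p$ have limits that are continuous on $G$. We obtain a continuous map to the {\it boundary data},
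\begin{equation}
\Gamma(k_0,\ell_0,p_0)=(k_\infty,\ell_\infty,q_\infty)=\lim_{\rho\to\infty}\left(Nk,\;N\ell,\;N^2|p|\,{\rm sgn}\,p_0\right).
\end{equation}
As section \ref{s:sph} shows, $k_\infty$ and $q_\infty$ are the wavenumber and the field amplitude at infinity, in units of the temperature.

\begin{theorem}\label{t2}
The map $\Gamma:G\to\mathbb R^d$ is onto. That is, for $\epsilon=0$ every $(k_\infty,\ell_\infty,q_\infty)$, and for $\epsilon=1$ every $(k_\infty,q_\infty)$, belongs to an asymptotically AdS solution with a regular horizon. Moreover, $k_0p_0\ne0$ if and only if $k_\infty q_\infty\neq0$.
\end{theorem}

The proof has three steps. We show that $N|k|$, $N|\ell|$ and $N^2|p|$ are monotone. We then show that a solution is asymptotically AdS whenever they are bounded. Together these facts make $\Gamma$ proper, and a degree argument finishes the proof.

\subsection{Monotone quantities}

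We claim that for any horizon data, throughout the maximal interval of existence $(0,\rho_*)$,
\begin{equation}
a>0,\qquad V(a-b)\ge1,\qquad V(a-c-2|h|)\ge1,\qquad |u|\le|p|.\label{in1}
\end{equation}
If $p_0\neq0$, we claim also that $p$ has no zero and
\begin{equation}
\left[\ln (N^2|p|)\right]'\ge a-b+\frac1V .\label{in2}
\end{equation}

The system is invariant under each of the maps
\[
(u,p)\mapsto(-u,-p),\quad (\ell,u,p)\mapsto(-\ell,\bar u,\bar p),\quad (k,u,p,h)\mapsto(-k,-\bar u,\bar p,-h).
\]
So we may take $k_0,\ell_0,p_0\ge0$. At the horizon $Va\to1$, while $Vb$, $Vc$ and $Vh$ tend to $0$.

\medskip\noindent{\it The case $\epsilon=0$.} Here $(Va)'>0$ and
\begin{equation}
[V(a-b)]'=V(2|p|^2+\ell^2),\qquad [V(a-c)]'=V(2|u|^2+2|p|^2+\ell^2).\label{id1}
\end{equation}
This gives the first three inequalities. By (\ref{id0}), the real and imaginary parts of $u\bar p$ are non-negative. Therefore, with $\Delta=|p|^2-|u|^2$,
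\begin{align*}
\tfrac12\Delta'+(b+c)\Delta&=(a-c)|u|^2+\ell\im(u\bar p)\ge0,\\
\tfrac12(|p|^2)'+(b+c)|p|^2&=k\re(u\bar p)+\ell\im(u\bar p)\ge0 .
\end{align*}
The first line gives $\Delta\geq0$, strictly if $p_0\ne0$. The second gives $[\ln(N^2|p|)]'\ge(a-b)+(a-c)$, and hence (\ref{in2}).

\medskip\noindent{\it The case $\epsilon=1$.} If $p_0=0$ then $h=0$, and the previous case applies. Let $p_0>0$ and put $D=a-c-2h$. The system implies
\begin{gather*}
(NRu)'=NRkp,\qquad (N^2Rh)'=2N^2Rup,\\
(VD)'=2V(p-u)^2+2hVD,\\
(p-u)'+(k+b+c)(p-u)=Du,\\
[V(a-b-h)]'=V\left[2p(p-u)+hD\right].
\end{gather*}
On the initial interval where $p>0$, these give in turn $u\ge0$, $h\ge0$, $VD\ge1$ and
\[
p-u\ge p_0\exp\Big(-\int_0^\rho(k+b+c)\,d\rho\Big)>0 .
\]
So $p$ cannot reach zero, and the interval is all of $(0,\rho_*)$. The last identity gives $V(a-b)\ge1$. From $[V(a+c)]'=6V$ and $a>c$ we get $a>0$. Finally, since $0\le u/p<1$,
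\[
[\ln(N^2p)]'=2a-b-c+(k-2h)u/p\ge a-b+D .
\]
This proves (\ref{in1}) and (\ref{in2}).

\medskip
These inequalities bound the horizon data by the boundary data. The sum of (\ref{ea})--(\ref{ec}) is
\begin{equation}
V''=(9+|u|^2-|p|^2-2\ell^2)V\le9V.\label{vv}
\end{equation}
Since $V(0)=0$ and $V'(0)=1$, we have $V\le\frac13\sinh3\rho$. Integrating $[\ln(N/R)]'\ge1/V$ and $[\ln(N^2|p|)]'\ge2/V$ from the horizon gives
\[
\frac NR\ge\frac23\tanh\frac{3\rho}2,\qquad N^2|p|\ge\frac49|p_0|\tanh^2\frac{3\rho}{2}.
\]
On $G$, therefore,
\begin{equation}
|k_0|\le\tfrac32|k_\infty|,\qquad |\ell_0|\le\tfrac32|\ell_\infty|,\qquad |p_0|\le\tfrac94|q_\infty|.\label{bound}
\end{equation}
In particular, each component of $\Gamma$ has the sign of the corresponding horizon datum.

\subsection{A criterion for reaching infinity}\label{s:crit}

We show that a solution is asymptotically AdS if $Nk$, $N\ell$ and $N^2p$ are bounded on $(0,\rho_*)$.

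If all the horizon data vanish, then $H=3\coth3\rho$ and $b=c=\tanh(3\rho/2)$, and the claim holds. Otherwise fix $\rho_1\in(0,\rho_*)$. If $k_0$ or $\ell_0$ is nonzero, $N/R$ is bounded. If $p_0$ is nonzero, (\ref{in2}) applies. In either case
\begin{equation}
\int_{\rho_1}^{\rho_*}\frac{d\rho}{V}\le\int_{\rho_1}^{\rho_*}(a-b)\,d\rho<\infty.\label{int}
\end{equation}
Since $N$ increases, $k$, $\ell$, $p$ and $u$ are bounded on $[\rho_1,\rho_*)$.

Suppose that $\rho_*<\infty$. By (\ref{vv}), $V$ and $V'$ have finite limits at $\rho_*$. The limit of $V$ is positive, for otherwise $V\le{\rm const}\,(\rho_*-\rho)$, which contradicts (\ref{int}). The functions $Vb$ and $V(a+c)$ have bounded derivatives. The function $V(a-c)$ is positive, and its derivative is bounded above. Also $2|h|<a-c$. So all the variables are bounded and the solution continues past $\rho_*$, a contradiction. Hence $\rho_*=\infty$.

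By (\ref{int}), $V$ is now unbounded. Since $a\ge b$ and $a\geq c$, we have $V\le{\rm const}\,N^3$ for $\rho\ge\rho_1$. So $N\to\infty$, and $k,\ell,p,u\to0$. Equation (\ref{vv}) becomes $H'+H^2=9+o(1)$. As $V$ is unbounded, $H$ is positive at arbitrarily large $\rho$, and therefore $H\to3$. The system then gives
\[
b'+Hb=3+o(1),\qquad (a+c)'+H(a+c)=6+o(1),
\]
\[
(a-c)'+H(a-c)\le o(1).
\]
Thus $b\to1$ and $a+c\to2$. Since $a-c>2|h|$, both $a-c$ and $h$ tend to $0$. The solution tends to (\ref{sink}).

\subsection{The degree of the boundary map}

Let $z_n\in G$ be a sequence with $\Gamma(z_n)$ bounded. By (\ref{bound}), a subsequence converges to some $z\in\mathbb R^d$. By monotonicity, $N|k|$, $N|\ell|$ and $N^2|p|$ are at most $\sup_n|\Gamma(z_n)|$ along every solution in the sequence. Continuous dependence carries this bound to each point of the maximal interval of the solution with data $z$. By section \ref{s:crit}, $z\in G$. Hence $\Gamma$ is proper.

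A proper continuous map from an open subset of $\mathbb R^d$ to $\mathbb R^d$ has a Brouwer degree that is independent of the target point. If the degree is nonzero, the map is onto \cite{deimling}. We compute the degree at $0$, whose only preimage is $0\in G$. By the sign property, $z\cdot\Gamma(z)>0$ for $z\neq0$. So the linear homotopy from $\Gamma$ to the identity has no zero on a small sphere about the origin, and the degree is $1$. This proves theorem \ref{t2}.

\section{Twisted spherical black holes}\label{s:sph}

\subsection{Fields and parameters}

Take $\epsilon=0$ and $\ell_0=0$, and give $\theta$ the period $L=2\pi j/k_0$, where $k_0>0$ and $j$ is a positive integer. By (\ref{eu}) and (\ref{ep}), $(Nu/k)'=Np$ and $(\Phi_1p/k)'=\Phi_1u$. With a suitable orientation, the original fields are therefore
\begin{equation}
\Phi=\Phi_1(\rho),\qquad {\bf A}=\frac{Nu}{k}\sin(k_0\theta)\,dt,\qquad \Psi=\frac{\Phi_1p}{k}\sin(k_0\theta).\label{fields}
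\end{equation}
They are single-valued, and the dilaton has no zero. The Maxwell field is not circularly symmetric, so the inheritance theorem of \cite{cps} does not extend to this theory. Both $\bf A$ and $\Psi$ have nonzero periodic limits at infinity, which support the hair.

Let $X=\lim N/R$ and $r=LR/2\pi$. When the boundary circle is normalized to length $2\pi$, the temperature is $T=L/(4\pi^2X)$. The radial electric field behaves as $q\sin(k_0\theta)/r^2$, where
\[
k_\infty=\frac{j}{2\pi T},\qquad q_\infty=\frac{q}{(2\pi T)^2}.
\]
By theorem \ref{t2}, {\it there is a twisted spherical black hole for every temperature $T>0$, every winding number $j\geq1$ and every amplitude $q\ne0$.}

\subsection{Mass and charges}

The electric charge and the two charges of $\Psi$ defined in \cite{zm} are integrals of a sine or cosine over whole periods, so they vanish.

The Brown-York mass \cite{by} in the form used in \cite{zm}, for the Killing vector $K$ and the background $b=c=1$, is
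\[
M=\frac{L_3L}{8\pi}\lim_{\rho\to\infty}V(2-b-c).
\]
In this normalization of time the prefactor equals $TS$, where $S=L_3L/4$ is the entropy.

At infinity $V=O(e^{3\rho})$ and $u,p=O(e^{-2\rho})$. By (\ref{id1}), $V(a-b)$ and $V(a-c)$ converge. The constraint (\ref{ham}) and the identity
\[
H^2=3(ab+bc+ca)+\tfrac12\left[(a-b)^2+(b-c)^2+(a-c)^2\right]
\]
give $H=3+O(e^{-4\rho})$. Hence $V(2-b-c)$ has the same limit as $\frac13V(2a-b-c)$. Integrating (\ref{id1}), we find
\begin{equation}
M=\frac23\,TS\left[1+\int_0^\infty V(u^2+2p^2)\,d\rho\right].
\end{equation}
The mass is finite. Although the charges vanish, it exceeds the value $\frac23TS$ that holds for the neutral untwisted black hole.

\subsection{Curvature}

The scalar curvature is $-6-2|u|^2-2|p|^2$. It equals $-6-2p_0^2$ at the horizon and tends to $-6$, so it is not constant. Equations (\ref{eb}) and (\ref{ham}) give
\begin{equation}
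\Ric^\rho_\rho-\Ric^t_t=ab-b'-b^2=a(b-c).\label{aniso}
\end{equation}
By (\ref{id0}), this is positive outside the horizon of a twisted solution. In class (i), the gradient of $\Ric$ lies in an eigenspace of the Ricci tensor that contains a timelike vector. By (\ref{aniso}), this fails for the twisted metrics. They are therefore not locally isometric to any metric of \cite{zm}. The same equation shows why the ansatz used there cannot reach them.

\section{Twisted planar black holes}

When $\theta$ ranges over the real line, $k_0$ is not quantized and $\ell_0$ may be nonzero. Theorem \ref{t2} gives a planar black hole for every $(k_\infty,\ell_\infty,q_\infty)$. For $\ell_\infty=0$ these are the universal covers of the solutions of section \ref{s:sph}. For $\ell_\infty\neq0$ the dilaton is exponential in $\theta$, and by (\ref{mom}) the functions $u$ and $p$ have different phases. Equation (\ref{aniso}) still holds, so these metrics are also new.

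By theorem \ref{t1}, only constant and exponential dilaton profiles admit a twist. The linear, trigonometric and remaining hyperbolic profiles of \cite{zm} force the solution into class (i).

\section{Rotating black holes}\label{s:rot}

As in \cite{lz,zm}, a static spherical solution can be made to rotate by mixing time and angle before the periodic identification. This gives
\begin{equation}
ds^2=-N^2(dt+\omega\,d\theta)^2+d\rho^2+R^2d\theta^2,
\end{equation}
with $dt$ replaced by $dt+\omega\,d\theta$ in (\ref{fields}). The fields remain single-valued. Theorem \ref{t1} shows that this construction is exhaustive: every regular rotating spherical black hole arises in this way.

Here $g_{\theta\theta}=R^2(1-\omega^2N^2/R^2)$, and by (\ref{in1}) the ratio $N/R$ increases strictly to $X$. If $|\omega|X\le1$, then $g_{\theta\theta}>0$ and $t$ is a time function, so the exterior has no closed timelike curves. If $|\omega|X>1$, the circles at large $\rho$ are timelike.

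\section{Twisted toroidal black holes in four dimensions}\label{s:4d}

Read in 4D, the fields (\ref{fields}) carry a Poynting flux along the fourth direction. This flux is a source for the Kaluza-Klein vector, which the 3D action omits. The function $h$ restores that vector.

Take a solution of the radial system with $\epsilon=1$ and $k_0p_0\ne0$. Define $W$ by $W'=2h\Phi_1/N$ and $W(0)=0$. Consider the metric with orthonormal coframe
\begin{equation}
\sigma^0=N(dt+Wd\varphi),\quad \sigma^1=d\rho,\quad \sigma^2=R\,d\theta,\quad \sigma^3=\Phi_1d\varphi,\label{frame}
\end{equation}
and the potential
\begin{equation}
\hat{\bf A}=k^{-1}\sin(k_0\theta)\,(u\sigma^0+p\sigma^3).\label{pot}
\end{equation}

\begin{theorem}\label{t3}
The fields (\ref{frame}), (\ref{pot}) solve the 4D Einstein-Maxwell equations with $\Lambda=-3$. For all nonzero $k_\infty$ and $q_\infty$ there is such a solution that is asymptotically locally AdS, with flat conformal boundary, and has an analytic non-degenerate toroidal horizon. Its metric is invariant under $\partial_t$, $\partial_\theta$ and $\partial_\varphi$. Its Maxwell field is non-null in the exterior and obeys ${\cal L}_{\partial_\theta}\hat{\bf F}=\pm k_0*\hat{\bf F}$.
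\end{theorem}

To prove this, use (\ref{eu}) and (\ref{ep}) to obtain
\begin{align*}
\F&\equiv d\left[k^{-1}e^{ik_0\theta}(u\sigma^0+p\sigma^3)\right]\\
&=e^{ik_0\theta}\left[p(\sigma^1\wedge\sigma^0+i\sigma^2\wedge\sigma^3)+u(\sigma^1\wedge\sigma^3+i\sigma^2\wedge\sigma^0)\right].
\end{align*}
This form is closed and satisfies $*\F=\pm i\F$, the sign depending on the orientation. So $\hat{\bf F}=\im\F$ solves Maxwell's equations and has the stated Lie derivative. It is non-null because $|u|<|p|$.

The tensor $\tau_{\mu\nu}=2\hat F_{\mu\lambda}\hat F_\nu{}^\lambda-\frac12\hat g_{\mu\nu}\hat{\bf F}^2$ does not depend on $\theta$. Its nonzero frame components are
\[
\tau_{00}=\tau_{33}=p^2+u^2,\qquad \tau_{22}=-\tau_{11}=p^2-u^2,\qquad \tau_{03}=2up .
\]
Those of the Ricci tensor are
\begin{gather*}
\hat\Ric_{00}=a'+Ha+2h^2,\qquad \hat\Ric_{22}=-b'-Hb,\qquad \hat\Ric_{33}=-c'-Hc+2h^2,\\
\hat\Ric_{03}=h'+(2a+b)h,\qquad \hat\Ric_{11}=-H'-a^2-b^2-c^2+2h^2 .
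\end{gather*}
The equations $\hat\Ric_{\mu\nu}=-3\hat g_{\mu\nu}+\tau_{\mu\nu}$ are thus equivalent to (\ref{ea})--(\ref{ec}), (\ref{eh}) and (\ref{ham}), all of which hold.

By section \ref{s:local}, $W$ is analytic in $\rho^2$, so the solution is analytic in Kruskal coordinates. The horizon is a torus when $\varphi$ is periodic and $\theta$ has period $2\pi j/|k_0|$. Theorem \ref{t2} supplies a solution that tends to (\ref{sink}) for every $(k_\infty,q_\infty)$. For it $h$ decays exponentially, so $W$ tends to a constant and the conformal boundary is flat. This proves theorem \ref{t3}.

These metrics are not Reissner-Nordstr\"om-AdS metrics in other coordinates. A metric determines its non-null Maxwell field up to a constant duality rotation \cite{mwh}. For Reissner-Nordstr\"om-AdS the invariant $\F_{\mu\nu}\F^{\mu\nu}$ has constant phase, whereas here it is proportional to $(p^2-u^2)e^{2ik_0\theta}$.

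\section{Conclusions}\label{s:concl}

We have classified the regular black holes of the 3D theory of \cite{zm} that have a circularly symmetric metric, and the planar ones with time-independent matter. Local staticity and separability follow from the field equations. For a closed horizon, so does the time independence of the matter.

Besides the known solutions there is one family, twisted by duality. It exists for every temperature, wavenumber and amplitude. So does its counterpart in 4D Einstein-Maxwell-AdS theory, which shows that a black hole with three commuting Killing vectors and flat toroidal horizon need not belong to the Reissner-Nordstr\"om-AdS family.

The twisted solutions are defined by ordinary differential equations, and we have no closed form for them. They are unique for given horizon data, but we have not shown that they are unique for given boundary data. Extremal horizons, the interiors and stability are not treated here.

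\section*{Appendix: Derivation of the general solution}

We prove that the list in theorem \ref{t1} is complete. A dot denotes $\partial_\theta$. By (\ref{trace}), $|\E|^2$ depends only on $\rho$, and (\ref{dil}) is the linear equation
\begin{equation}
\nabla^2\Phi=(6+\tfrac12\Ric)\Phi .\label{lin}
\end{equation}

\subsection*{A.1 Time independence in the spherical case}

We use the following uniqueness property. Let $v$ be smooth and solve $\nabla^2v+B^i\nabla_iv+\mu v=0$, where $B$ and $\mu$ are smooth and independent of $\theta$. If $v=0$ on the horizon, then $v=0$ in the exterior.

To see this, expand $v$ in a Fourier series in $\theta$. Each coefficient solves a wave equation in two variables, with the principal part of the metric $d\rho^2-N_0^2dt^2$, where $N_0^2=g_{t\theta}^2/g_{\theta\theta}-g_{tt}$. Define $w(\rho)$ by $w'/w=1/N_0$ and $w/\rho\to1$ at the horizon. Then $w^\pm=we^{\pm t}$ are smooth null coordinates. Every exterior point is a corner of a characteristic rectangle with two sides on the horizon. Uniqueness for the Goursat problem on this rectangle shows that the coefficient vanishes.

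On $x^-=0$, the coordinate $x^+\in\mathbb R$ is an affine parameter along the generators, and $\Ric_{++}=0$ as on any Killing horizon. Equation (\ref{ein}) gives
\[
\partial_+^2\Phi=-2\Phi|\E_+|^2 .
\]
A positive concave function on $\mathbb R$ is constant. So $\Phi$ is constant along each generator, and $\E_+=0$. The same argument applies on $x^+=0$.

On the bifurcation circle we thus have $|\E_\theta|^2=|\E|^2$, which is constant. The circle is a geodesic, so the $\theta\theta$ component of (\ref{ein}) says that $\ddot\Phi/\Phi$ is constant there. Since $\Phi$ is positive and periodic, it is constant on the circle, and hence on the whole horizon.

Now $\partial_t\Phi$ and $\partial_\theta\Phi$ solve (\ref{lin}) and vanish on the horizon. Hence $\Phi=\Phi(\rho)$.

Next put $v=\Phi\E(K)$. It vanishes on the horizon, because $K=x^+\partial_+-x^-\partial_-$. By (\ref{max}), $dv=\Phi\,{\cal L}_K\E$ and $\nabla^i(\Phi^{-1}\nabla_iv)=0$. So $v=0$, and $\E$ is independent of $t$.

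\subsection*{A.2 Staticity}

From now on the horizon may have either topology. The form $\Phi\E$ is closed and invariant under $K$, so $\Phi\E(K)$ is constant. It vanishes at $x^\pm=0$, and therefore $\E(K)=0$.

Let $T_{jkl}=K_j\nabla_kK_l+K_k\nabla_lK_j+K_l\nabla_jK_k$. Every Killing vector obeys
\[
\nabla^jT_{jkl}=K_k\Ric_{lj}K^j-K_l\Ric_{kj}K^j .
\]
By (\ref{ein}) and $K^j\nabla_j\Phi=0$, the one-form $\Phi\Ric_{lj}K^j$ equals $-\nabla^j\Phi\,\nabla_lK_j$ up to a multiple of $K_l$. It follows that $\nabla^j(\Phi T_{jkl})=0$. In three dimensions this means that the scalar $\Phi*T$ is constant. It vanishes at $x^\pm=0$, so $T=0$.

Thus $g_{t\theta}=\omega g_{tt}$, with $\omega$ constant, on the initial interval where $K$ is timelike. Taking $t+\omega\theta$ as the new time gives (\ref{static}) there. The $tt$ component of (\ref{ein}) is
\begin{equation}
a'+a\,(a+b+\partial_\rho\Phi/\Phi)=3+|\E|^2 .\label{att}
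\end{equation}
It shows that $NR\Phi a$ increases from a positive value. So $a>0$, $K$ never becomes null, and (\ref{static}) holds in the whole exterior.

\subsection*{A.3 Separation of the dilaton}

Since $a>0$, equation (\ref{att}) shows that $\partial_\rho\Phi/\Phi$ depends only on $\rho$. Hence $\Phi=\Phi_1(\rho)f(\theta)$, where we take $\Phi_1(0)=1$.

Write $\E=\E_1d\rho+\E_2R\,d\theta$. The $\rho\rho$ component of (\ref{ein}) is
\[
-(a'+a^2+b'+b^2)=c'+c^2-3+|\E_1|^2-|\E_2|^2 .
\]
Together with (\ref{trace}), it shows that $|\E_1|$ and $|\E_2|$ are independent of $\theta$. The $\theta\theta$ component then shows that $\ddot f/f$ is a constant $\lambda$. Put $\gamma=\dot f/f$. Apart from (\ref{att}), equations (\ref{ein}) and (\ref{dil}) become
\begin{align}
b'+Hb=ab+bc+ca&=3+|\E_1|^2-|\E_2|^2-\lambda/R^2,\label{abb}\\
c'+Hc&=3-|\E_1|^2-|\E_2|^2-\lambda/R^2,\label{acc}\\
(b-c)\gamma/R&=2\re(\E_1\bar\E_2).\label{amom}
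\end{align}

\subsection*{A.4 The Maxwell and scalar fields}

On the universal cover write $\Phi\E=dZ$, with $Z=Z(\rho,\theta)$ complex. Then (\ref{max}) is
\begin{equation}
Z''+(a+b-c)Z'+R^{-2}\D Z=0,\qquad \D Z=f\,\partial_\theta(\dot Z/f).\label{zz}
\end{equation}
Being smooth and invariant under $K$, the function $Z$ is smooth in $(\rho^2,\theta)$. Let $\sum_n\rho^{2n}Z_n(\theta)$ be its Taylor series. Equation (\ref{zz}) expresses $4n^2Z_n$ linearly through the lower coefficients. In particular,
\begin{equation}
4Z_1=-\D Z_0,\qquad 16Z_2=-\D Z_1+\beta Z_1,\label{rec}
\end{equation}
with $\beta$ a real constant.

A solution of (\ref{zz}) is determined by $Z_0$. Indeed, if $Z_0=0$ then $Z$ vanishes to all orders at $\rho=0$. Equation (\ref{zz}) is elliptic with smooth coefficients on the smooth Riemannian manifold $N^2d\tau^2+d\rho^2+R^2d\theta^2$, where $\tau$ has period $2\pi$. By Aronszajn's theorem \cite{aron}, a solution of such an equation on a connected manifold is zero if it vanishes to all orders at a point.

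Since $|\E_2|$ is independent of $\theta$, we have $\dot Z_0=p_0fe^{i\psi(\theta)}$ with a constant $p_0\ge0$. If $p_0=0$, then $Z$ is constant. Let $p_0>0$. Then $4Z_1=-i\dot\psi\dot Z_0$. Since $|\E_1|$ is independent of $\theta$, so is
\begin{equation}
f^{-2}|Z'|^2=4\rho^2f^{-2}|Z_1|^2+16\rho^4f^{-2}\re(\bar Z_1Z_2)+O(\rho^6).\label{exp}
\end{equation}
The first term shows that $\dot\psi$ is a constant $k_0$. After a duality rotation, $\psi=k_0\theta$. Two cases remain.

\medskip\noindent{\it (i) $p_0=0$ or $k_0=0$.} Then $Z_0(\theta)$ itself solves (\ref{zz}), so $Z=Z_0$ and $\E_1=0$. Equations (\ref{abb}) and (\ref{acc}) give $[V(b-c)]'=0$. Hence $b=c$, $\Phi_1=R$ and $\E=p_0\,d\theta/R$.

The first equality in (\ref{abb}) becomes $R''=aR'$, so $R'$ is a constant multiple of $N$. If the constant is zero, then $R=1$, $\lambda=3-p_0^2$ and $N''=(3+p_0^2)N$, which is the product solution. Otherwise put $r=R$ and $F=R'^2$. The second equality in (\ref{abb}) is then
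\[
\frac{d(rF)}{dr}=3r^2-\lambda-\frac{p_0^2}{r^2},
\]
and its integral is the function $F$ of class (i).

\medskip\noindent{\it (ii) $k_0p_0\neq0$.} Now $Z_1$ is a nonzero multiple of $fe^{ik_0\theta}$, so
\[
\D Z_1=(\dot\gamma-k_0^2+ik_0\gamma)Z_1 .
\]
By (\ref{rec}), the second term of (\ref{exp}) is independent of $\theta$ only if $\dot\gamma$ is constant. Since $\gamma^2=\lambda-\dot\gamma$, it follows that $\gamma$ is a constant $\ell_0$. After rescaling $\Phi$, we have $f=e^{\ell_0\theta}$ and $\lambda=\ell_0^2$.

The coefficients of (\ref{zz}) are now independent of $\theta$. So $\dot Z-(\ell_0+ik_0)Z$ is also a solution. For a suitable additive constant in $Z$ it vanishes at $\rho=0$, and hence everywhere. Thus $Z$ is a function of $\rho$ times $e^{(\ell_0+ik_0)\theta}$, which gives (\ref{twist}).

Equations (\ref{max}) become (\ref{eu}) and (\ref{ep}), and equations (\ref{att})--(\ref{amom}) become (\ref{ea})--(\ref{ec}), (\ref{mom}) and (\ref{ham}), all with $h=0$. This is class (ii).

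\medskip
In the spherical case $f$ is constant by A.1, and periodicity of $\E$ requires $k_0L\in2\pi\mathbb Z$. This completes the proof of theorem \ref{t1}.

\end{document}
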